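\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title[Endpoints of Alexandrov spaces]{Endpoints of Alexandrov spaces and of typical convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An endpoint of a geodesic space is a point interior to no shortest path. We prove that the endpoints of any $n$-dimensional Alexandrov space form a set of Hausdorff dimension at most $n-1$, and that equality holds for the boundary of a typical (in the sense of Baire) convex body in $\R^{n+1}$. This settles a problem left open by Rivi\`ere. The proof is a multifractal analysis of the rate at which small balls approach Euclidean volume. The interior points where this rate has exponent at most $h\in[0,2]$ have dimension at most $n-2+h$, typical convex hypersurfaces attain this bound for all $h$, and a point with exponent larger than $1$ is never an endpoint.
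\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the points of a convex hypersurface, or of an Alexandrov space, through which no shortest path passes. We find their Hausdorff dimension by carrying over to intrinsic geometry the method of Buczolich and Seuret \cite{BS} for the multifractal spectrum of typical convex functions.

Throughout, $n\geq2$, and an Alexandrov space is a complete length space of dimension $n$ with curvature bounded below. The classical example is the boundary of a convex body in $\R^{n+1}$ with its intrinsic metric. We write $\dim$ for Hausdorff dimension, $\vol$ for $n$-dimensional Hausdorff measure, and $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{definition}
A point of an Alexandrov space $X$ is an \emph{endpoint} if it is not an interior point of any shortest path. The set of endpoints is $\End(X)$.
\end{definition}

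\begin{definition}
The \emph{volume exponent} of $X$ at $x$ is
$$h_X(x)=\sup\big\{h\in[0,2]:\ \vol B(x,r)=\omega_nr^n(1+O(r^h))\text{ as }r\to0\big\}.$$
We put $E_X(h)=\{x:h_X(x)=h\}$ and $E^{\leq}_X(h)=\{x:h_X(x)\leq h\}$.
\end{definition}

The first result holds for all spaces.

\begin{theorem}\label{th1}
Let $X$ be an $n$-dimensional Alexandrov space.
\begin{enumerate}
\item[(i)] For every $h\in[0,2]$, $\dim\big(E_X^{\leq}(h)\setminus\partial X\big)\leq n-2+h$.
\item[(ii)] If $h_X(x)>1$, then the tangent cone at $x$ is $\R^n$, and almost every direction at $x$ is tangent to a shortest path having $x$ in its interior.
\item[(iii)] $\dim\End(X)\leq n-1$.
\end{enumerate}
\end{theorem}

The second result says that typical convex hypersurfaces attain these bounds. Let $\KK$ be the Baire space of compact convex subsets of $\R^{n+1}$ with non-empty interior, with the Hausdorff metric. A property is typical if it fails only on a meagre subset of $\KK$.

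\begin{theorem}\label{th2}
For a typical $K\in\KK$, every non-empty open subset $\Omega$ of $X=\partial K$ satisfies
$$\dim\big(\End(X)\cap\Omega\big)=n-1,$$
and $\dim\big(E_X(h)\cap\Omega\big)=n-2+h$ for all $h\in[0,2]$.
\end{theorem}

Let us compare these statements with earlier work. Zamfirescu \cite{Z} discovered that the endpoints of a typical convex hypersurface form a residual set. On the other hand, endpoints lie in the cut locus of every other point, so they have zero volume by a theorem of Otsu and Shioya \cite{OS}. Rivi\`ere \cite{R1} proved that typically $\dim\End(\partial K)\geq n/3$, and left the exact value open; see also \cite{R2}. We know of no earlier upper bound smaller than $n$.

The link between geodesics and volumes of small balls is due to Kapovitch, Lytchak and Petrunin \cite{KLP}. They showed that almost every vector of the tangent bundle starts an infinite geodesic if the local integrals of $1-\vol B(x,r)/(\omega_nr^n)$ are $o(r)$. They verified this for convex hypersurfaces, and obtained $O(r^2)$ for surfaces without boundary. Bru\`e, Mondino and Semola \cite{BMS} proved the bound $o(r)$ for all Alexandrov spaces without boundary. These results give geodesics through almost every point. Proposition~\ref{integral} below gives $O(r^{2-\tau})$ near every regular point, for any $\tau>0$, and Theorem~\ref{th1}(ii) gives geodesics through a prescribed point.

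In \cite{BS}, the points where a convex function on $[0,1]^d$ has H\"older exponent $h\in[1,2]$ are shown to have dimension at most $d-2+h$, with equality for typical functions. The key idea there is to add the primitive of a fine staircase to each member of a dense family. Convexity makes the resulting singularities visible on all nearby functions, and a Cantor set built along the steps carries a measure of the right dimension. Sections~\ref{sec3} and~\ref{sec5} follow this idea. We also borrow from \cite{BS} the detection of irregularity by finitely many directions whose convex hull contains a ball (Lemma~\ref{chart}).

\begin{remark}
Theorems~\ref{th1} and~\ref{th2} do not follow from the regularity of convex functions. The graph of a convex function of $x_1$ alone is intrinsically flat, whatever its exponents. We therefore use two crossing staircases. For the upper bound one would like to have a curvature measure, as on limits of smooth manifolds \cite{LP}. Proposition~\ref{measure} constructs a substitute which exists in every Alexandrov space.
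\end{remark}

\section{Preliminary results}

\subsection{Basic notation}

After rescaling, $X$ has curvature $\geq-1$. Unless stated otherwise, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $n$. So do the large constants $A_1,\dots,A_4$ and the small constants $\ep_1,\dots,\ep_4$. We write $|E|$ for the Lebesgue or spherical (outer) measure of a set of vectors.

Let $V(r)$ be the volume of a ball of radius $r$ in hyperbolic $n$-space. For $0<r\leq1$ set
$$v(p,r)=1-\frac{\vol B(p,r)}{V(r)}+r^2 .$$
Whenever $v(p,r)$ appears, $r\leq1$ is understood. This function is continuous. By the Bishop--Gromov inequality it is non-decreasing in $r$, and $r^2\leq v(p,r)\leq2$. Thus $h_X(x)$ is the supremum of the $h$ with $v(x,r)=O(r^h)$.

We use the following standard facts; see \cite{BBI,BGP,OS}. A point $p$ is \emph{regular} if its tangent cone $T_p$ is $\R^n$, or equivalently if $v(p,r)\to0$ as $r\to0$. The boundary $\partial X$ has dimension at most $n-1$, and the other non-regular points have dimension at most $n-2$. The interior points of a shortest path starting at a regular point are regular \cite{P}.

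For regular $p$, let $D_p\subset T_p$ be the closed star-shaped set of initial velocities of shortest paths $[0,1]\to X$, and let $\exp_p:D_p\to X$ be the exponential map, which is onto. By Toponogov's comparison, for $\xi,\xi'\in D_p$ of norm at most $r\leq1$,
\begin{equation}\label{top}
d(\exp_p\xi,\exp_p\xi')^2\leq|\xi-\xi'|^2+Cr^2\min(|\xi|,|\xi-\xi'|)^2 .
\end{equation}
By the monotonicity of comparison angles, two unit speed shortest paths $\gamma,\gamma'$ from the same point satisfy
\begin{equation}\label{mono}
d(\gamma(t),\gamma'(t))\leq5\,d(\gamma(s),\gamma'(s))\qquad\text{if }s\leq t\leq\min(4s,1).
\end{equation}
Given $a\in X$, almost every $p$ is regular and has a unique $\xi_a\in D_p$ with $\exp_p\xi_a=a$. At such $p$ the first variation formula reads
\begin{equation}\label{first}
d(\exp_p\xi,a)^2=|\xi_a|^2-2\langle\xi_a,\xi\rangle+o(|\xi|).
\end{equation}

Finally, for regular $p$ and every Borel set $E\subset B(0,r)\subset T_p$,
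\begin{equation}\label{loss}
|E|\leq\vol\exp_p(E\cap D_p)+C\,v(p,r)\,r^n .
\end{equation}
Indeed, by \eqref{top} the rest of $B(p,r)$ has volume at most $(1+Cr^2)(\omega_nr^n-|E|)$.

\subsection{Local regularity results for Alexandrov spaces}

Almost maximal volume is known to give almost isometric charts \cite{BGP}. We need an error which is linear in $v$.

\begin{lemma}\label{chart}
Suppose $\ep=v(p,A_1r)\leq\ep_1$. There is a $(1+C\ep)$-bi-Lipschitz map $U:B(p,10r)\to\R^n$ with $U(p)=0$, whose image contains $B(0,5r)$, and which has the following property. For every regular $y\in B(p,10r)$ there is a linear $(1+C\ep)$-bi-Lipschitz map $L_y:T_y\to\R^n$ such that
\begin{equation}\label{affine}
|U(\exp_y\xi)-U(y)-L_y\xi|\leq C\ep|\xi|\qquad\text{if }\exp_y\xi\in B(p,10r).
\end{equation}
For almost every $y$ the left side is $o(|\xi|)$ as $\xi\to0$.
\end{lemma}

\begin{proof}
Dilate $X$ so that $A_1r=6$. Then \eqref{top} holds for vectors of norm at most $6$, with $C\ep$ in place of $Cr^2$. We construct $U$ on $B(p,\tau)$ for a small $\tau=\tau(n)$ and take $A_1=120/\tau$. This leaves room to move $p$ slightly, so we may assume that $p$ is regular.

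\emph{Step 1: an almost Euclidean simplex.} Let $D=D_p\cap B(0,2)$. For $b\in D$ and $0<t<4$, apply \eqref{loss} to the union of $B(b,t)$ and $\{b'\in D:d(\exp_pb,\exp_pb')<t\}$. The image of this set lies in a ball of radius $(1+C\ep)t$, of volume at most $\omega_nt^n+C\ep$. Hence
$$\big|\{b'\in D:\ d(\exp_pb,\exp_pb')<t\leq|b-b'|\}\big|\leq C\ep .$$
Integrating in $t$ and using \eqref{top}, we get
$$\int_D\big|\,|b-b'|-d(\exp_pb,\exp_pb')\big|\,db'\leq C\ep .$$
Also $|B(0,2)\setminus D|\leq C\ep$ by \eqref{loss}. Fix a regular simplex inscribed in the unit sphere of $T_p=\R^n$; it contains $B(0,1/n)$. By averaging, we find $b_0,\dots,b_n\in D$ within $\tau$ of its vertices such that the points $a_i=\exp_pb_i$ satisfy $d(a_i,a_j)=|b_i-b_j|+O(\ep)$.

Define $U(y)\in\R^n$ and $H(y)\in\R$ by
\begin{equation}\label{trilat}
d(y,a_i)^2=|U(y)-b_i|^2+H(y),\qquad i=0,\dots,n.
\end{equation}
The differences of these equations form an invertible linear system for $U(y)$. We have $U(p)=0$, $H(p)=0$, and $|U|+|H|\leq C\tau$ on $B(p,\tau)$, with $C$ independent of $\tau$.

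\emph{Step 2: the simplex seen from a regular point $y\in B(p,\tau)$.} Write $a_i=\exp_y\xi_i$ and $w_i=b_i-U(y)$. There are $\lambda_i\geq c$ with $\sum\lambda_i=1$ and $\sum\lambda_iw_i=0$. Put $\bar\xi=\sum\lambda_i\xi_i$, and let $T:\R^n\to T_y$ be the linear map with $\xi_i=\bar\xi+Tw_i$. Its norm is bounded independently of $\tau$. By \eqref{top},
$$e_{ij}:=|\xi_i-\xi_j|^2-|w_i-w_j|^2\geq-C\ep .$$
Since $|\xi_i|^2=|w_i|^2+H(y)$, we have the identity
$$\tfrac12\sum_{i,j}\lambda_i\lambda_je_{ij}+|\bar\xi|^2=H(y),$$
which also underlies the Lang--Schroeder--Sturm inequality \cite{LS,S}. With $\beta=|H(y)|+\ep$, it gives $|e_{ij}|+|\bar\xi|^2\leq C\beta$. A quadratic form is determined by its values on the edges of a simplex, and $T$ is a square matrix. Therefore
$$\|TT^*-I\|=\|T^*T-I\|\leq C\beta .$$
Expanding $|\bar\xi+Tw_i|^2=|w_i|^2+H(y)$ now gives $|\langle T^*\bar\xi,w_i\rangle|\leq C\beta$ for all $i$. So $|T^*\bar\xi|\leq C\beta$, and
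$$|\bar\xi|^2\leq|T^*\bar\xi|^2+C\beta|\bar\xi|^2\leq C\beta^2 .$$

\emph{Step 3: proof of \eqref{affine}.} Let $L_y=T^*$. For $z=\exp_y\xi\in B(p,\tau)$ put $\Delta=U(z)-U(y)$ and $\xi'=L_y\xi$. By \eqref{trilat}, \eqref{top} and Step 2,
$$|w_i-\Delta|^2+H(z)\leq|\xi_i-\xi|^2+C\ep|\xi|^2\leq|w_i-\xi'|^2+H(y)+C\beta|\xi| ,$$
that is,
$$H(z)-H(y)+2\big\langle w_i-\tfrac12(\Delta+\xi'),\,\xi'-\Delta\big\rangle\leq C\beta|\xi| .$$
If $\tau$ is small, the convex hull of the vectors $w_i-\frac12(\Delta+\xi')$ contains $B(0,1/(2n))$. The best choice of $i$ yields
\begin{equation}\label{harnack}
H(z)-H(y)+\tfrac1n|\xi'-\Delta|\leq C\big(|H(y)|+\ep\big)\,d(y,z).
\end{equation}
Taking $y=p$ shows that $H\leq C\ep$ on $B(p,\tau)$, while $H\geq-C\ep$ by Step~2 and the density of regular points. So $\beta\leq C\ep$, and \eqref{harnack} shows that $H$ is $C\ep$-Lipschitz. Now \eqref{harnack} gives \eqref{affine}, and hence the bi-Lipschitz bound. At almost every $y$ we may differentiate \eqref{trilat} by \eqref{first}. We find that $\langle w_i,T^*\xi-dU_y\xi\rangle$ does not depend on $i$, so $dU_y=L_y$.

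\emph{Step 4: $U$ is open.} Going a small fraction $t$ of the way from a regular point $y$ to $a_i$ changes $U$ by $t(w_i+O(\ep))$. Passing to limits, the same is possible from any $y$. Thus, for $\zeta\in\R^n$, the function $|U-\zeta|$ can be decreased at rate at least $1/(6n)$ wherever it is positive. If $\rho$ is small and $|\zeta-U(y)|<\rho/(8n)$, then $|U-\zeta|+d(y,\cdot)/(8n)$ has an interior minimum on $\overline B(y,\rho)$, and there $U=\zeta$. So $U$ is open, and the bi-Lipschitz bound gives the claim about its image.
\end{proof}

Comparing volumes in this chart, we get
\begin{equation}\label{sub}
v(y,r)\leq C\,v(p,A_1r)\qquad\text{for }y\in B(p,r).
\end{equation}
If $v(p,A_1r)>\ep_1$ this is trivial, so no smallness is needed.

In the chart, distances can be linearized with a quadratic error.

\begin{lemma}\label{linear}
In Lemma~\ref{chart}, identify points with their images under $U$. There is a measurable field $G$ of symmetric matrices on $B(0,5r)$ with $|G|\leq C\ep$ and $d\vol=\sqrt{\det(I+G)}\,dz$, such that for every $|y|\leq2r$, almost every unit vector $e$ and all $t\in[0,2r]$,
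$$d(y,y+te)=t+\frac12\int_0^tG_{y+se}(e,e)\,ds+O(\ep^2t).$$
\end{lemma}

\begin{proof}
Where $U$ is differentiable, define $G_z(e,e)=|L_z^{-1}e|^2-|e|^2$. Then $d(z,z+e)=|L_z^{-1}e|+o(|e|)$, and the expression for $\vol$ is the area formula \cite{Ki}. For almost every unit $e$, the map $U$ is differentiable at almost every point $z=y+se$ of the segment. The length of the segment in $X$ is then $\int_0^t|L_z^{-1}e|\,ds$, which gives the upper bound.

For the lower bound let $y'=y-re$, and write $y'=\exp_z\xi$. By \eqref{affine}, the angle between $-\xi$ and $L_z^{-1}e$ is $O(\ep)$. Applying \eqref{top} on both sides of $z$, we see that for almost every $s$
$$\frac{d}{ds}d(y',y+se)=-\big\langle L_z^{-1}e,\xi/|\xi|\big\rangle\geq|L_z^{-1}e|-C\ep^2 .$$
Integrate and use the triangle inequality.
\end{proof}

For a radial function $\phi$ on $\R^n$, also regarded as a function of the radius, we write $\phi_r=r^{-n}\phi(\cdot/r)$ and
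$$\phi_r\star F(y)=\int_X\phi_r(d(y,z))\,F(z)\,d\vol(z).$$
Euclidean convolution is denoted by $*$. The next proposition defines a curvature at scale $r$ which is conserved from one scale to the next, up to a quadratic error.

\begin{proposition}\label{mart}
There are a smooth radial probability density $\Phi$ supported in $\overline B(0,2)$ and continuous functions $S_r\geq0$ on $X$ with the following properties. For all $y$,
\begin{equation}\label{mass}
1-Cv(y,2r)\leq\Phi_r\star1(y)\leq1+Cr^2 .
\end{equation}
If $v(y,A_2r)\leq\ep_2$, then
\begin{gather}
c\,v(y,r/A_2)\leq r^2S_r(y)\leq C\,v(y,A_2r),\label{comp}\\
|S_r(y)-\Phi_r\star S_{r/2}(y)|\leq Cr^{-2}\,v(y,A_2r)^2 .\label{cons}
\end{gather}
\end{proposition}

\begin{proof}
Let $A_2\geq2A_1$ be a power of $2$. Fix a smooth, radially non-increasing probability density $\psi$, which is constant for $|z|\leq1/2$ and positive exactly for $|z|<1$. Put
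$$\kappa_r=r^{-2}(1-\psi_r\star1)+C_0 .$$
The number $1-\psi_r\star1(y)$ is an average of $1-\vol B(y,t)/(\omega_nt^n)$ over $t\in[r/2,r]$. So, for a suitable $C_0=C_0(n)$,
\begin{equation}\label{kappa}
v(y,r/2)\leq r^2\kappa_r(y)\leq Cv(y,r).
\end{equation}

Define a radial function $\chi\geq0$ by
$$F(s)=\int_s^\infty\psi(t)t^{n-2}\,dt,\qquad\chi(s)=\frac12\int_s^\infty t^{2-n}F(t)\,dt .$$
It is non-increasing and vanishes for $s\geq1$. It belongs to $W^{2,1}(\R^n)$, since $\chi'=O(s^{2-n})$ and $\chi''=O(s^{1-n})$. Let
$$\Phi=\frac{\psi*\chi}{\int\chi},\qquad\Theta=\Phi*\Phi_{1/2}*\Phi_{1/4}*\cdots,\qquad\Psi=\psi*\Theta_{1/2}.$$
These are smooth radial probability densities, supported in the balls of radii $2$, $4$ and $3$. The function $\Psi$ is positive for $|z|<1$. The function $\Phi$ is radially non-increasing, which gives \eqref{mass}. Since $\Theta=\Phi*\Theta_{1/2}$ and $\Psi*\chi=(\int\chi)\Theta$, we have
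\begin{equation}\label{refine}
\Psi_r*\chi_r=\Phi_r*\Psi_{r/2}*\chi_{r/2}.
\end{equation}
Set $S_r=\Psi_r\star\kappa_r$. By \eqref{sub} and \eqref{kappa}, $r^2\kappa_r\geq c\,v(y,r/A_2)$ on $B(y,r/A_2)$. This gives the first inequality in \eqref{comp}.

Now work in the chart of Lemma~\ref{chart} centred at $y$, with $2r$ in place of $r$, and let $\ep=v(y,A_2r)$. For $|y'|\leq4r$, Lemma~\ref{linear} gives, with $e=z/|z|$,
\begin{align*}
1-\psi_r\star1(y')=&-\frac12\int\psi_r(|z|)\tr G_{y'+z}\,dz\\
&-\frac12\int\psi_r'(|z|)\int_0^{|z|}G_{y'+se}(e,e)\,ds\,dz+O(\ep^2).
\end{align*}
We have $-\int_s^\infty\psi'(t)t^{n-1}dt=\psi(s)s^{n-1}+(n-1)F(s)$. By Fubini's theorem, the two integral terms therefore add up to $r^{-n}\int\tr\big(M(z/r)G_{y'+z}\big)dz$. Here, for $|z|=s$, the symmetric matrix $M(z)$ has the radial eigenvalue
$$\tfrac12(n-1)s^{1-n}F(s)=-(n-1)\chi'(s)/s$$
and the tangential eigenvalue
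$$-\tfrac12\psi(s)=-\chi''(s)-(n-2)\chi'(s)/s .$$
In other words, $M=D^2\chi-(\Delta\chi)I$. Introduce the linearized scalar curvature, which is the distribution $\mathcal LG=\sum\partial_i\partial_jG_{ij}-\Delta\tr G$. We have shown that on $B(0,4r)$
$$\kappa_r=C_0+\chi_r*\mathcal LG+O(\ep^2r^{-2})=O(\ep r^{-2}),$$
where we used $\ep\geq r^2$. The same holds for $\kappa_{r/2}$, with $\chi_{r/2}$. This gives the second inequality in \eqref{comp}.

The kernels $\Phi$ and $\Psi$ are Lipschitz and the chart is $(1+C\ep)$-bi-Lipschitz. So replacing $\star$ by $*$ on a function of size $O(\ep r^{-2})$ costs $O(\ep^2r^{-2})$. By \eqref{refine}, both $S_r(y)$ and $\Phi_r\star S_{r/2}(y)$ equal $C_0+\Psi_r*\chi_r*\mathcal LG(y)+O(\ep^2r^{-2})$.
\end{proof}

\section{First typical properties of convex hypersurfaces}\label{sec3}

Recall that $\partial K$ has curvature $\geq0$, and that intrinsic distances and volumes converge when convex bodies converge \cite{BBI,BGP}.

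Fix a closed dyadic cube $Q\subset\R^n$. Let $\KK_Q$ be the open set of bodies whose projection to $\R^n$ contains $Q$ in its interior. The lower boundary of $K\in\KK_Q$ is the graph of a convex function $f_K$, which is Lipschitz near $Q$. We write $\hat x=(x,f_K(x))$.

For $1\leq i\leq n$ and $k\geq1$, let $N_{i,k}(K)$ be the set of $x\in Q$ for which there is a unit speed shortest path $\gamma:[-1/k,1/k]\to\partial K$ with $\gamma(0)=\hat x$, whose $i$-th coordinate satisfies
\begin{equation}\label{transv}
|\gamma_i(t)-x_i|\geq t/k\qquad\text{for }0\leq t\leq1/k .
\end{equation}
Limits of shortest paths are shortest paths, so the condition $x\in N_{i,k}(K)$ is closed in $(x,K)$.

\begin{lemma}\label{liberman}
If $x\in Q$ lies in none of the sets $N_{i,k}(K)$, then $\hat x$ is an endpoint.
\end{lemma}

\begin{proof}
It suffices to show that a unit speed shortest path $\gamma$ with $\gamma(0)=\hat x$ has a right derivative at $0$. This derivative then has a non-zero horizontal part, because $f_K$ is Lipschitz.

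We recall Liberman's argument \cite{L}. Near $0$, the height of $\gamma$ is a convex function of the arclength of its horizontal projection. Otherwise, replacing this function by a chord lying below it gives a shorter path outside the interior of $K$, and the nearest point projection maps it to $\partial K$ without increasing length. It follows that $\gamma_{n+1}$ is convex in $t$. The same applies to all directions close to the vertical, and these span $\R^{n+1}$.
\end{proof}

For a large integer $l$ put $\delta=2^{-l}$. The closed dyadic cubes of side $\delta$ in $Q$ are called \emph{$l$-cells}. For an $l$-cell $D$ with centre $b$, let
$$D(i,\rho)=\{x\in D:\ |x_i-b_i|\leq\rho,\ |x_{i'}-b_{i'}|\leq\rho\},$$
where $i'=i+1$ modulo $n$.

\begin{proposition}\label{typical}
For a typical $K\in\KK_Q$ and all $i,k$, there are infinitely many $l$ such that all but a proportion $1/l$ of the $l$-cells $D$ satisfy
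\begin{gather}
D(i,2\delta^2/l)\cap N_{i,k}(K)=\emptyset,\label{block}\\
v(\hat x,\delta^l)>\delta^2/l\quad\text{for all }x\in D(i,0).\label{defect}
\end{gather}
\end{proposition}

\begin{proof}
For fixed $i,k,l$ the stated property is open in $K$. So it suffices to find, arbitrarily close to a polytope $P\in\KK_Q$, bodies which have it with arbitrarily large $l$. As in \cite{BS}, we integrate a staircase:
$$\varphi_l(t)=\int_0^t\delta\,\big\lfloor s/\delta+1/2\big\rfloor\,ds .$$
Let $P_l$ have the same projection and upper boundary as $P$, and the lower boundary
$$f_P(x)+\eta\big(\varphi_l(x_i)+\varphi_l(x_{i'})-M\big).$$
Here $M$, independent of $l$, makes the bracket negative on the projection of $P$. For small $\eta>0$, all the polytopes $P_l$ are close to $P$. In the rest of this proof, constants may depend on $P$, $Q$, $\eta$ and $k$, but not on $l$.

For all but a proportion $O(\delta)$ of the $l$-cells $D$, the function $f_P$ is affine on the concentric cube of side $3\delta$. Fix such a cell, with centre $b$, and let $q\in\partial P_l$ lie on the lower boundary above $D(i,0)$. Within distance $\delta/2$ of $q$, the hypersurface is the graph of an affine function plus $\frac12\eta\delta(|x_i-b_i|+|x_{i'}-b_{i'}|)$. It is therefore the product of an $(n-2)$-dimensional edge and a two-dimensional cone of total angle $2\pi-\theta$, where $\theta$ is the solid angle of the normal cone at $q$. This normal cone is spanned by a square of side $\eta\delta$ lying in a bounded part of $\{x_{n+1}=-1\}$. Hence $c\delta^2\leq\theta\leq C\delta^2$. Since $v(q,\delta^l)\geq\theta/(2\pi)$, we get \eqref{defect} for large $l$.

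For a direction $\xi$ at $q$, let $\alpha(\xi)\in[0,\pi/2]$ be its angle with the edge (with $\alpha=\pi/2$ if $n=2$). Writing $\alpha=\alpha(\xi)$ and $\alpha'=\alpha(\xi')$, we have
$$\cos\angle(\xi,\xi')\geq-\cos\alpha\cos\alpha'-\sin\alpha\sin\alpha'\cos(\theta/2).$$
Consequently
\begin{equation}\label{cone}
\pi-\angle(\xi,\xi')\geq\max\big(|\alpha-\alpha'|,\ \sin\alpha\,\sin(\theta/2)\big).
\end{equation}

Let $\rho=2\delta^2/l$, and suppose that $x\in D(i,\rho)\cap N_{i,k}(P_l)$, with the corresponding path $\gamma$. Choose $q$ as above with $d(q,\hat x)\leq C\rho$. Let $\xi_t$ be the direction of a shortest path from $q$ to $\gamma(t)$. In the planar comparison triangle of $q,\gamma(-s),\gamma(t)$, the vertex $q$ is within $C\rho$ of the point corresponding to $\hat x$, because the curvature is non-negative. Thus
\begin{equation}\label{wide}
\pi-\angle(\xi_{-s},\xi_t)\leq C\rho/\min(s,t)\qquad\text{for }s,t\in[\delta/4,1/k].
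\end{equation}
The shortest path from $q$ to $\gamma(\delta/4)$ is a straight segment, so $\alpha(\xi_{\delta/4})\geq c$ by \eqref{transv}. As $\rho/\delta\to0$, \eqref{cone} and \eqref{wide} give $\alpha(\xi_{-1/k})\geq c/2$ for large $l$. Applying them once more, to $\xi_{-1/k}$ and $\xi_{1/k}$, we obtain $c\delta^2\leq C\rho$. This is false for large $l$, which proves \eqref{block}.
\end{proof}

\section{The upper estimate}

We return to an arbitrary Alexandrov space and begin by iterating Proposition~\ref{mart}. Put $A_3=10A_1A_2$ and $A_4=A_3^2$.

\begin{proposition}\label{integral}
If $\ep=v(x,A_3R)\leq\ep_3$, then for $0<r\leq R$,
$$\int_{B(x,R)}v(y,r)\,d\vol(y)\leq C\ep R^n(r/R)^{2-C\ep}.$$
\end{proposition}

\begin{proof}
By \eqref{sub}, $v(\cdot,A_2R)\leq C\ep$ on $B(x,10R)$. Let
$$r_k=2^{-k}R,\qquad B_k=B(x,R+4r_k),\qquad I_k=\int_{B_k}S_{r_k},$$
and define $m$ by $2^m=A_2^2$. For $k\leq m$ we have $I_k\leq C\ep R^{n-2}$ by \eqref{comp}. For $k\geq m$, \eqref{comp} gives $r_k^{-2}v(\cdot,A_2r_k)^2\leq C\ep S_{r_{k-m}}$ on $B_k$. The kernel $\Phi_{r_k}(d(y,z))$ is symmetric, and $B_k$ contains the $2r_k$-neighbourhood of $B_{k+1}$. So \eqref{mass} and \eqref{cons} yield
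$$(1-C\ep)I_{k+1}\leq\int_{B_k}\Phi_{r_k}\star S_{r_{k+1}}\leq I_k+C\ep I_{k-m}.$$
By induction $I_k\leq C\ep R^{n-2}(1+C\ep)^k$. For $r\leq R/A_2$ the claim follows from \eqref{comp}. For larger $r$ it follows from $v\leq C\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(i)]
We may assume $h<2$ and discard the non-regular points. Fix $\tau>0$. By Proposition~\ref{integral}, the regular points are covered by countably many balls $B=B(x,R/2)$ such that $\int_{B(x,R)}v(\cdot,r)\leq C_Br^{2-\tau}$ for small $r$. By \eqref{sub}, an $r$-separated subset of $\{y\in B:v(y,r)>r^{h+\tau}\}$ has at most $C_Br^{-(n-2+h+2\tau)}$ points. Each point of $E_X^{\leq}(h)\cap B$ lies in this set for infinitely many $r=2^{-k}$. Hence $\dim(E_X^{\leq}(h)\cap B)\leq n-2+h+2\tau$.
\end{proof}

The loss $C\ep$ in the exponent comes from places where $v$ is large. By stopping the iteration there, we obtain a single measure which controls all scales outside a small family of balls.

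\begin{proposition}\label{measure}
Suppose $\ep=v(x,A_4R)\leq\ep_4$. There are a measure $\mu$ and countably many exceptional balls $B(y_i,\rho_i)$ with
$$\mu(X)\leq C\ep R^{n-2},\qquad\sum_i\rho_i^{n-1}\leq C\ep R^{n-1},$$
such that every $y\in B(x,R)$ outside the exceptional balls satisfies
\begin{equation}\label{dominate}
v(y,r)\leq Cr^{2-n}\mu(B(y,A_3r))\qquad\text{for all }0<r\leq R .
\end{equation}
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}R$ and
$$Z_k=\{y\in B(x,9R):\ v(y,A_2r_k)>2^{-k/2}\}.$$
Proposition~\ref{integral}, applied with the radius $A_3R$, gives
\begin{equation}\label{crude}
\int_{B(x,10R)}v(\cdot,A_1A_2r_k)\leq C\ep R^n2^{-7k/4}.
\end{equation}
By \eqref{sub}, a maximal $r_k$-separated subset of $Z_k$ has at most $C\ep2^{k(n-5/4)}$ points. The exceptional balls are the balls of radius $5r_k$ about these points, for all $k\geq0$. Their radii satisfy the required bound.

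Define weights by
\begin{equation}\label{rec}
\lambda_0=\one_{B(x,5R)},\qquad\lambda_{k+1}=\Phi_{r_k}\star(\lambda_k\one_{X\setminus Z_k}).
\end{equation}
They vanish outside $B(x,9R)$, and $\lambda_k\leq C$ by \eqref{mass}. Let $e_k$ be the right side of \eqref{cons} for $r=r_k$. By \eqref{crude},
\begin{equation}\label{errors}
\sum_k\int_{X\setminus Z_k}\lambda_ke_k\leq C\ep R^{n-2}\sum_k2^{-k/4}\leq C\ep R^{n-2}.
\end{equation}
Suppose that $0\leq\tilde\lambda_k\leq\lambda_k$, and continue $\tilde\lambda_k$ by the recursion \eqref{rec}. Then $\tilde\lambda_j\leq\lambda_j$ for $j\geq k$. By \eqref{cons} and the symmetry of the kernels, for $N>k$,
\begin{equation}\label{tele}
\Big|\int\tilde\lambda_kS_{r_k}-\sum_{j=k}^{N-1}\int_{Z_j}\tilde\lambda_jS_{r_j}-\int\tilde\lambda_NS_{r_N}\Big|\leq\sum_{j=k}^{N-1}\int_{X\setminus Z_j}\tilde\lambda_je_j .
\end{equation}
Let $\mu_N$ be the measure with density
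$$\lambda_NS_{r_N}+\sum_{j<N}\lambda_j\big(\one_{Z_j}S_{r_j}+\one_{X\setminus Z_j}e_j\big).$$
Taking $\tilde\lambda_0=\lambda_0$ in \eqref{tele}, and using \eqref{comp} and \eqref{errors}, we get $\mu_N(X)\leq C\ep R^{n-2}$. Let $\mu$ be a weak limit of a subsequence.

Now let $y\in B(x,R)$ lie outside the exceptional balls. Then $B(y,4r_k)$ misses $Z_k$ for every $k$. By \eqref{mass} and induction,
$$\lambda_k\geq\prod_{j<k}\big(1-C\min(\ep,2^{-j/2})\big)\geq c\qquad\text{on }B(y,4r_k).$$
Take $\tilde\lambda_k=\lambda_k\one_{B(y,r_k)}$. All the $\tilde\lambda_j$ vanish outside $B(y,5r_k)$. So \eqref{tele}, \eqref{comp} and \eqref{sub} give
$$\mu\big(\overline B(y,5r_k)\big)\geq c\int_{B(y,r_k)}S_{r_k}\geq c\,r_k^{n-2}\,v\big(y,r_k/(A_1A_2)\big).$$
This proves \eqref{dominate} for $r\leq R/(A_1A_2)$. To cover the remaining $r$, add to $\mu$ an atom of mass $\ep R^{n-2}$ at $x$.
\end{proof}

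From now on $x$ is a regular point. For a unit vector $u\in T_x$ we write $\gamma_u(t)=\exp_x(tu)$, as long as $tu\in D_x$. Small balls stop few of these paths.

\begin{lemma}\label{beam}
Let $t\leq1/2$, and let $B(y_i,\rho_i)$ be countably many balls. Let $W$ be the set of unit vectors $u$ such that $2tu\in D_x$ and $\gamma_u([t/2,t])$ meets one of these balls. Then
$$|W|\leq Ct^{1-n}\sum_i\rho_i^{n-1}+Cv(x,2t).$$
\end{lemma}

\begin{proof}
We may assume that all $\rho_i\leq t$. By \eqref{mono}, two such paths meeting $B(y_i,\rho_i)$ stay within $20\rho_i$ of each other on $[t,2t]$. So the paths meeting this ball sweep out a volume at most $Ct\rho_i^{n-1}$ during $[t,2t]$. Apply \eqref{loss} to $E=\{su:u\in W,\ t<s<2t\}$.
\end{proof}

The next lemma tells when two opposite shortest paths join into one.

\begin{lemma}\label{tube}
Let $\ell\leq\ell_0(n)$, and let $u$ be a unit vector with $\pm2\ell u\in D_x$. Put $\gamma(t)=\exp_x(tu)$ for $|t|\leq\ell$. Suppose that
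\begin{equation}\label{sum}
\sum_{|j|\leq\ell/w}v(\gamma(jw),A_1w)\leq w\qquad\text{for all }w=2^{-m}\ell,\ m\geq1 .
\end{equation}
Then $\gamma$ is a shortest path.
\end{lemma}

\begin{proof}
Otherwise, let $\sigma:[-\ell,\ell]\to X$ be a shortest path of constant speed with the same ends. All points of $\gamma$, and hence of $\sigma$, are regular. The function $d(\gamma(t),\sigma(t))$ is $2$-Lipschitz, and its maximum $w_0$ lies in $(0,2\ell]$. Choose $w=2^{-m}\ell$ with $4w\leq w_0<8w$. Put $N=2^m$ and $d_j=d(\gamma(jw),\sigma(jw))$. Then $d_{\pm N}=0$ and $\max d_j\geq3w$.

For $|j|<N$ let $v_j=v(\gamma(jw),A_1w)\leq w$, and use the chart of Lemma~\ref{chart} on $B(\gamma(jw),10w)$. The vectors leading from $\gamma(jw)$ to $\gamma((j\pm1)w)$ are opposite, and likewise for $\sigma$. By \eqref{affine}, the second differences of $U\circ\gamma$ and $U\circ\sigma$ at $jw$, with step $w$, are $O(v_jw)$. Since the Euclidean norm is convex,
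$$d_{j+1}+d_{j-1}-2d_j\geq-Cv_jw .$$
The Green function of the second difference on $\{-N,\dots,N\}$ is at most $N/2$. Therefore $3w\leq CNw\sum_jv_j\leq C\ell w$, which is false for small $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(ii) and (iii)]
Let $h_X(x)>1$. Then $x$ is regular, and $v(x,r)\leq Cr^{1+2\alpha}$ for some $\alpha>0$. In this proof, constants may depend on $x$ and $\alpha$. Let $\ell$ be small and $t_k=2^{-k}\ell$. Let $Y$ be the set of unit vectors $u$ with $2\ell u\in D_x$. By \eqref{loss}, its complement has measure at most $Cv(x,3\ell)$.

For each $k\geq0$, apply Proposition~\ref{measure} with $R=A_1t_k$. It gives a measure $\mu_k$ of mass at most $Ct_k^{n-1+2\alpha}$, and exceptional balls. Let $W_k'$ be the set of $u\in Y$ for which the arc $\Gamma_k(u)=\gamma_u([t_{k+1},t_k])$ meets one of these balls. By Lemma~\ref{beam}, $|W_k'|\leq Ct_k^{1+2\alpha}$.

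Let $W_k$ be the set of $u\in Y\setminus W_k'$ such that, for some $w=t_m\leq t_k$,
$$\sum_{j:\ t_{k+1}<jw\leq t_k}v(\gamma_u(jw),A_1w)>t_k^\alpha w .$$
For $u\in W_k$ choose such a $w$, put $\rho_u=A_1A_3w$, and let $\mathcal T_u$ be the open $\rho_u$-neighbourhood of $\Gamma_k(u)$. The balls $B(\gamma_u(jw),\rho_u)$ have bounded overlap, so \eqref{dominate} gives
$$\mu_k(\mathcal T_u)\geq c\,t_k^\alpha\rho_u^{n-1}.$$
If $\mathcal T_u$ meets $\mathcal T_{u'}$, then $d(\gamma_u(s),\gamma_{u'}(s))<2(\rho_u+\rho_{u'})$ for some $s\in[t_{k+1},t_k]$. By \eqref{mono}, the balls $B(\gamma_u(t_k),10\rho_u)$ and $B(\gamma_{u'}(t_k),10\rho_{u'})$ then meet as well.

By the $5r$-covering theorem, there is a countable disjoint subfamily of these balls whose fivefold enlargements contain $\gamma_u(t_k)$ for all $u\in W_k$. The corresponding sets $\mathcal T_u$ are disjoint. Hence, over this subfamily,
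$$\sum\rho_u^{n-1}\leq Ct_k^{-\alpha}\mu_k(X)\leq Ct_k^{n-1+\alpha},$$
and Lemma~\ref{beam} gives $|W_k|\leq Ct_k^\alpha$.

Thus, for all $u$ outside a set of measure $C\ell^\alpha$, both $u$ and $-u$ lie in $Y\setminus\bigcup_k(W_k\cup W_k')$. For these $u$, the sum in \eqref{sum} is at most
$$v(x,A_1w)+2w\sum_kt_k^\alpha\leq C\ell^\alpha w\leq w ,$$
and Lemma~\ref{tube} applies. Letting $\ell\to0$ proves (ii). In particular $\End(X)\subset E_X^{\leq}(1)$, so (iii) follows from (i) and $\dim\partial X\leq n-1$.
\end{proof}

\section{The lower estimate}\label{sec5}

It remains to build a Cantor set along the edges found in Section~\ref{sec3}.

\begin{proposition}\label{cantor}
Let $K\in\KK_Q$ satisfy the conclusion of Proposition~\ref{typical}, let $X=\partial K$, and let $h\in[0,2]$. There is a probability measure $\nu$ on a compact set $F\subset Q$ such that:
\begin{enumerate}
\item[(a)] $\nu(B(x,r))\leq C_sr^s$ for all $s<n-2+h$, all $x$ and all $r\leq1$;
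\item[(b)] $h_X(\hat x)\leq h$ for all $x\in F$;
\item[(c)] if $h=1$, then $\hat x$ is an endpoint for all $x\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta=2^{-l}$, let $\rho(l)$ be the smallest integer power of $2$ satisfying $\rho\geq\delta^l$ and $\rho^h\geq\delta^2/l$. For large $l$ we have $\rho(l)\leq\delta/2$, and also $\rho(l)\leq2\delta^2/l$ if $h=1$. Moreover,
\begin{equation}\label{ratio}
\frac{\log(\delta^2/l)}{\log\rho(l)}\longrightarrow h\qquad\text{as }l\to\infty .
\end{equation}

Enumerate all pairs $(i,k)$ as $(i_m,k_m)$, $m\geq1$. Generation $0$ is the cube $Q$, with side $\rho_0$ and mass $1$. Suppose that generation $m-1$ consists of dyadic cubes of side $\rho_{m-1}$. Take a large $l_m$ given by Proposition~\ref{typical} for $(i_m,k_m)$, and put $\delta_m=2^{-l_m}$ and $\rho_m=\rho(l_m)$. In each cube of generation $m-1$, at least half of the $l_m$-cells $D$ satisfy \eqref{block} and \eqref{defect}. Cut the corresponding sets $D(i_m,\rho_m)$ into dyadic cubes of side $\rho_m$, and share the mass of the parent equally among them. These cubes form generation $m$. Let $F$ be the intersection of all generations and $\nu$ the limit measure.

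Put $s_m=n-2+h-1/m$. For $\rho_m\leq r\leq\delta_m$,
$$\nu(B(x,r))\leq C\Big(\frac{\delta_m}{\rho_{m-1}}\Big)^n\Big(\frac r{\delta_m}\Big)^{n-2}\leq C\rho_{m-1}^{-n}\,l_m\,r^{n-2+h}\leq r^{s_m},$$
if $l_m$ is large enough. The same count shows that each cube of generation $m$ receives mass at most $\rho_m^{s_m}$. Hence, for $\delta_{m+1}\leq r\leq\rho_m$,
$$\nu(B(x,r))\leq C\rho_m^{s_m}(r/\rho_m)^n\leq Cr^{s_m}.$$
This proves (a).

Let $x\in F$. For each $m$, \eqref{defect} provides a point $q$ with $v(q,\rho_m)>\delta_m^2/l_m$ and $d(q,\hat x)<L\rho_m$, where $L\geq1$ depends only on $K$ and $Q$. By \eqref{sub}, $v(\hat x,A_1L\rho_m)\geq c\delta_m^2/l_m$, and (b) follows from \eqref{ratio}. If $h=1$, then $x$ lies in no $N_{i,k}(K)$ by \eqref{block}, and (c) follows from Lemma~\ref{liberman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The upper bounds are given by Theorem~\ref{th1}, since $X=\partial K$ has no boundary. For the lower bounds, let each of the $2n+2$ signed coordinate directions play the role of the vertical, and let $Q$ run over all dyadic cubes. A typical $K$ satisfies the conclusion of Proposition~\ref{typical} for each of these countably many choices for which $K\in\KK_Q$.

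The set $\Omega$ contains a point with a unique supporting hyperplane, and some coordinate line through this point enters the interior of $K$. So one of our choices has $\hat x\in\Omega$ for all $x\in Q$. The map $x\mapsto\hat x$ is bi-Lipschitz on $Q$. By Proposition~\ref{cantor}(a), the image $\hat\nu$ of $\nu$ vanishes on sets of dimension less than $n-2+h$. By Theorem~\ref{th1}(i), $\{h_X<h\}$ is a countable union of such sets. With (b), this shows that $\hat\nu$ is carried by $E_X(h)\cap\Omega$, which therefore has dimension at least $n-2+h$. For $h=1$, (c) shows that $\hat\nu$ is also carried by $\End(X)\cap\Omega$. Hence $\dim(\End(X)\cap\Omega)=n-1$.
\end{proof}

In particular, typical convex hypersurfaces have endpoints with exponent exactly $1$, so the hypothesis $h_X(x)>1$ in Theorem~\ref{th1}(ii) cannot be relaxed to $h_X(x)\geq1$.

\end{document}
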